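# The sharp remainder in the data processing inequality for the Belavkin–Staszewski entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bluhm and Capel bounded the loss of Belavkin–Staszewski (BS) relative entropy under a channel from below by the fourth power of a recovery error $\varepsilon$. Their prefactor decays polynomially with the smallest eigenvalue of the output state. We determine the optimal bound. For states with $\rho\le M\sigma$, the least possible loss is asymptotic to $2\pi^4\varepsilon^2/(M^2\log^4(1/\varepsilon))$ as $\varepsilon\to0$. If the dimension or the smallest output eigenvalue is controlled, the optimal bound is quadratic, and we find the exact asymptotics of its constant. We also treat maximal $f$-divergences and strengthen the known remainders for other reconstructions.

## 1. Introduction

All spaces are finite dimensional and logarithms are natural. Let $\sigma,\rho$ be states with the same support, and let $T$ be a quantum channel. Inverses and functions of operators are taken on supports. Put
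$$\sigma_T=T(\sigma),\quad \rho_T=T(\rho),\quad G=\sigma^{-1/2}\rho\sigma^{-1/2},\quad G_T=\sigma_T^{-1/2}\rho_T\sigma_T^{-1/2}.$$
The BS entropy is $\widehat D(\sigma\|\rho)=-\operatorname{tr}\sigma\log G$. We compare the loss and the recovery error
$$\Delta=\widehat D(\sigma\|\rho)-\widehat D(\sigma_T\|\rho_T),\qquad E=\rho-\sigma\,T^*(\sigma_T^{-1}\rho_T).$$
More generally, for $g$ operator convex on $(0,\infty)$, let
$$\Delta_g=\operatorname{tr}\sigma g(G)-\operatorname{tr}\sigma_Tg(G_T).$$
This is the loss of the maximal $f$-divergence $\widehat S_f(\sigma\|\rho)$ with $f(x)=xg(1/x)$.

### Previous results

Bluhm and Capel [1], building on Carlen and Vershynina [2], proved that $\Delta=0$ if and only if $E=0$. Their main theorem is
$$\Delta\ \ge\ (\pi/8)^4\,\|G\|_\infty^{-4}\,\|\sigma_T^{-1}\|_\infty^{-2}\,\|E\|_2^4. \tag{1}$$
For certain operator monotone decreasing $g$, and under a smallness assumption on $\Delta_g$, they obtained a bound of order $\|E\|_2^{4(1+\alpha)}$, where $\alpha\ge0$ depends on $g$.

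Alhambra et al. [3] derived a quartic bound for a completely positive reconstruction. Bluhm, Capel, Costa Rico and Jenčová [4] described the equality cases. Capel and Costa Rico [5] extended quartic remainders to entropies interpolating between the Umegaki and BS entropies.

Yang [6] proved exact integral formulas for $\Delta$. They give
$$\Delta\ge-\log\|\sigma^{1/2}\bar\omega^{1/2}\|_1^2 \tag{2}$$
for a different, nonlinear reconstruction $\bar\omega$, recalled in Section 6. For the Umegaki entropy, Yang also obtained quadratic bounds for individual rotated Petz maps, with prefactors involving eigenvalue counts or logarithms of spectral data.

To my knowledge, (1) is the best published bound in terms of $E$, and the optimal order was unknown.

### New results

Let $M$ be any number with $\rho\le M\sigma$, for example $M=\|G\|_\infty$. Let $\varepsilon=\|E\|_p$ for any $p\in[1,\infty]$, and assume $\varepsilon>0$. The trace norm gives the strongest lower bounds. Put
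$$d=\operatorname{rank}\sigma_T,\qquad \kappa=\|\sigma_T\|_\infty\|\sigma_T^{-1}\|_\infty,$$
$$\ell=\tfrac12\log\min\Big\{\kappa,\frac{M-1}{\varepsilon^2}\Big\},\qquad L=\ell+6\log(1+\ell)+21 .$$
Lemma 4 shows that $\varepsilon^2\le M-1$, so $\ell\ge0$.

**Theorem 1.** *The following bounds hold:*
$$\text{(a)}\ \ \Delta\ge\frac{2\pi^4\varepsilon^2}{M^2L^4},\qquad \text{(b)}\ \ \Delta\ge\frac{2\varepsilon^2}{M^2d^2(d+1)^2},\qquad \text{(c)}\ \ \Delta\ge\frac{\varepsilon^2}{2\kappa M^2}.$$

The elementary bound (c) already implies (1). Indeed, with $p=2$ and $M=\|G\|_\infty$, the right side of (1) is at most $(\pi/8)^4y^2$, where $y=\varepsilon^2/(\kappa M^2)\le1/4$. The main bound is (a).

Every operator convex $g$ on $(0,\infty)$ has a representation [7]
$$g(x)=\text{affine}+c_0x^2+\int_{[0,\infty)}\frac{(x-1)^2}{(1+t)^2(x+t)}\,d\mu(t), \tag{3}$$
with $c_0\ge0$ and $\mu$ a positive measure. For $0<\nu<3$, write $\Delta_\nu$ for $\Delta_g$ when $g''(x)=x^{-\nu}$. In this case
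$$c_0=0,\qquad d\mu=c_\nu t^{2-\nu}dt,\qquad c_\nu=\frac1{\Gamma(\nu)\Gamma(3-\nu)}.$$
Thus $\Delta_2=\Delta$, and $\Delta_1$ is the loss of $\widehat D(\rho\|\sigma)$. The other values of $\nu$ give the geometric Rényi quasi-entropies. Put $\beta_\nu=\Gamma(1+\nu)/\Gamma(3-\nu)$.

**Theorem 2.**

*(a) For $0<\nu<3$,*
$$\Delta_\nu\ge\beta_\nu\Big(1-\frac1L\Big)^{2-2\nu}\Big(\frac{\pi^2}{ML^2}\Big)^{\nu}\varepsilon^2 .$$

*(b) Let $\nu,c>0$, and let $g$ be operator convex with $d\mu\ge c\,t^{2-\nu}dt$ on $[1,\infty)$. Then $\Delta_g\ge c\,a_\nu M^{-\nu}(1+\ell)^{-2\nu}\varepsilon^2$, where $a_\nu>0$ depends only on $\nu$.*

*(c) For every operator convex $g$, $\ \Delta_g\ge g''(M)\,\varepsilon^2/(2\kappa)$.*

Part (b), with $\nu=2+2\alpha$, covers the class of functions in [1] and needs no smallness assumption.

**Theorem 3 (optimality).** *Fix $M>1$. In the examples below, $\sigma$ and $\rho$ are faithful, $\rho\le M\sigma$, $T$ is a pinching onto two blocks, and $E$ has rank one.*

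*(a) Fix $0<\nu<3$. For all large $\Lambda$ and every $0<\varepsilon\le e^{-\Lambda}$, there is an example with $\|E\|_p=\varepsilon$, $\|\sigma_T^{-1}\|_\infty\le e^{2\Lambda}$ and*
$$\Delta_\nu\le(1+o(1))\,\beta_\nu\Big(\frac{\pi^2}{M\Lambda^2}\Big)^\nu\varepsilon^2 .$$
*Here $o(1)\to0$ as $\Lambda\to\infty$, uniformly in $\varepsilon$.*

*(b) In dimension $d\ge3$, the infimum of $\Delta/\varepsilon^2$ over such examples is at most $2/(M^2(d-2)^2(d-1)^2)$.*

Theorems 1 and 3 give three exact asymptotic formulas. For each $M>1$ and each Schatten norm, taking infima over all channels and states with $\rho\le M\sigma$,
$$\boxed{\ \inf_{\|E\|_p=\varepsilon}\Delta\ \sim\ \frac{2\pi^4}{M^2}\,\frac{\varepsilon^2}{\log^4(1/\varepsilon)}\qquad(\varepsilon\to0)\ }$$
and, as $R\to\infty$,
$$\inf_{\|\sigma_T^{-1}\|_\infty\le R}\frac{\Delta}{\varepsilon^2}\sim\frac{32\pi^4}{M^2\log^4R},\qquad\quad \inf_{d\le R}\frac{\Delta}{\varepsilon^2}\sim\frac{2}{M^2R^4}.$$
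In particular, no bound $\Delta\ge c(M)\varepsilon^2$ with $c(M)>0$ holds.

**An application.** For a faithful state $\omega_{ABC}$, the one-sided BS conditional mutual information [3, 4] is
$$\widehat I^{\rm os}=\widehat D(\omega_{ABC}\|\omega_{AB}\otimes I/d_C)-\widehat D(\omega_{BC}\|\omega_B\otimes I/d_C).$$
Apply Theorem 2(a) with $\nu=1$, $T=\operatorname{tr}_A$, $\rho=\omega_{ABC}$ and $\sigma=\omega_{AB}\otimes I/d_C$. Averaging over the $d_C^2$ Weyl operators shows that $M=d_C^2$ is admissible. Hence
$$\widehat I^{\rm os}\ge\frac{\pi^2\varepsilon^2}{d_C^2L^2},\qquad \varepsilon=\|\omega_{ABC}-\omega_{AB}\omega_B^{-1}\omega_{BC}\|_1,$$
with $L$ evaluated at $\ell=\log(d_C/\varepsilon)$. This bound involves no eigenvalues and is independent of $d_A$ and $d_B$.

Section 6 treats other recovery errors. In particular, it strengthens (2).

## 2. Reduction to resolvents

Let $\delta(t)=\operatorname{tr}\sigma(G+t)^{-1}-\operatorname{tr}\sigma_T(G_T+t)^{-1}$ and $\chi=\operatorname{tr}\sigma G^2-\operatorname{tr}\sigma_TG_T^2$. Affine functions have zero loss, and the integrand in (3) differs from $(x+t)^{-1}$ by an affine function. Therefore
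$$\Delta_g=c_0\chi+\int\delta(t)\,d\mu(t). \tag{4}$$

The map $\Psi(X)=\sigma_T^{-1/2}T(\sigma^{1/2}X\sigma^{1/2})\sigma_T^{-1/2}$ is unital and completely positive. It satisfies $\Psi(G)=G_T$ and $\operatorname{tr}\sigma_T\Psi(X)=\operatorname{tr}\sigma X$. Write $\Psi(X)=V^*(X\otimes I)V$ with $V$ an isometry, and set
$$A=G\otimes I,\qquad K=AV-VG_T,\qquad \xi=\sigma_T^{1/2}.$$
Both $A$ and $G_T$ have spectrum in $(0,M]$.

**Lemma 4.** *We have $\varepsilon^2\le\chi=\|K\xi\|_2^2\le M-1$. For every function $h$ and every $t\ge0$,*
$$\|Kh(G_T)\xi\|_2\le\sqrt{\min\{M-1,\kappa\chi\}}\ \|h(G_T)\|_\infty\le e^\ell\sqrt\chi\,\|h(G_T)\|_\infty, \tag{5}$$
$$\delta(t)=\|(A+t)^{-1/2}K(G_T+t)^{-1}\xi\|_2^2\ \ge\ \frac{\|K(G_T+t)^{-1}\xi\|_2^2}{M+t}. \tag{6}$$

*Proof.* Since $K^*K=V^*A^2V-G_T^2$, we have $\|K\xi\|_2^2=\chi$. Let $X=\sigma_T^{-1}\rho_T$. Hölder's inequality and the Schwarz inequality $T^*(X)T^*(X)^*\le T^*(XX^*)$ give
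$$\|E\|_1^2\le\|\sigma^{-1/2}\rho-\sigma^{1/2}T^*(X)\|_2^2\le\operatorname{tr}\rho\sigma^{-1}\rho-2\operatorname{tr}\rho_TX+\operatorname{tr}\sigma_TXX^*=\chi .$$

Next, $A^2\le MA$ gives $K^*K\le G_T(M-G_T)$. The right side commutes with $h(G_T)$, and
$$\operatorname{tr}\sigma_TG_T(M-G_T)=M-\operatorname{tr}\sigma_TG_T^2\le M-1.$$
This proves the bound by $\sqrt{M-1}$ in (5), and $h=1$ gives $\chi\le M-1$. The bound by $\sqrt{\kappa\chi}$ follows from $\|K\|_2\le\sqrt\chi\,\|\xi^{-1}\|_\infty$. The last inequality in (5) uses $\varepsilon^2\le\chi$.

The identity in (6) is that of [2, Lemma 2.1]. With $R_T=(G_T+t)^{-1}$ we have $KR_T=(A+t)VR_T-V$. Expanding gives
$$R_TK^*(A+t)^{-1}KR_T=V^*(A+t)^{-1}V-R_T.$$
Take the trace against $\sigma_T$. ∎

Thus the loss controls a weighted $L^2$ norm of $t\mapsto tK(G_T+t)^{-1}\xi$, while the recovery error is controlled by the value $K\xi$ at $t=\infty$. We need to estimate this endpoint value sharply.

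## 3. Two evaluation inequalities

Functions in this section take values in a finite-dimensional Hilbert space, and $\nu>0$. Every polynomial $P$ of degree less than $n$ satisfies
$$\int_0^1\|P(s)\|^2s^{\nu-1}ds\ge\lambda_{n,\nu}\|P(0)\|^2,\qquad \lambda_{n,\nu}=\frac1\nu\prod_{j=1}^{n-1}\Big(\frac j{j+\nu}\Big)^2. \tag{7}$$
Equality is attained by a real polynomial with $P(0)=1$. This is Müntz's formula for the distance in $L^2[0,1]$ from $s^{(\nu-1)/2}$ to the span of $s^{j+(\nu-1)/2}$, $1\le j<n$; see [8, §4.2]. Note that
$$\lambda_{n,2}=\frac{2}{n^2(n+1)^2},\qquad \lambda_{n,\nu}\sim\nu\Gamma(\nu)^2n^{-2\nu}\quad(n\to\infty).$$

Write $\|f\|_{(\nu)}^2=\int_0^\infty\|f(u)\|^2u^{2\nu-1}du$. Let $j_\nu(u)=\Gamma(\nu+1)(2/u)^\nu J_\nu(u)$ be the normalized Bessel function. By Poisson's integral, $j_\nu$ is the Fourier transform of an even probability measure on $[-1,1]$. Hence $j_\nu(0)=1$ and $|j_\nu(u)|\le e^{|\operatorname{Im}u|}$. The classical formula $\int_0^\infty J_\nu(u)^2\,du/u=1/(2\nu)$ gives
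$$\Omega_\nu:=\|j_\nu\|_{(\nu)}^2=2^{2\nu-1}\nu\Gamma(\nu)^2,\qquad\text{so}\qquad 2c_\nu\Omega_\nu=4^\nu\beta_\nu\quad(0<\nu<3). \tag{8}$$

The next inequality is known from the theory of de Branges spaces [9]. We include a short proof.

**Lemma 5.** *If $f$ is even and is the Fourier transform of a finite vector measure on $[-N,N]$, then $\Omega_\nu\|f(0)\|^2\le N^{2\nu}\|f\|_{(\nu)}^2$.*

*Proof.* Suppose first that $f$ is a Schwartz function, and let $f_R(u)=\sum_{j\in\mathbb Z}f(u+2Rj)$. By Poisson summation, $f_R$ is a cosine polynomial in $\pi u/R$ of degree less than $n=\lfloor NR/\pi\rfloor+1$. It is therefore a polynomial of degree less than $n$ in $s=\sin^2\theta$, where $\theta=\pi u/(2R)$.

On $(0,\pi/2)$ we have $\sin\theta\le\theta$ and $\cot\theta\le1/\theta$, so $s^{\nu-1}ds\le2\theta^{2\nu-1}d\theta$. By (7),
$$\lambda_{n,\nu}\|f_R(0)\|^2\le2\Big(\frac\pi{2R}\Big)^{2\nu}\int_0^R\|f_R(u)\|^2u^{2\nu-1}du .$$
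On $[0,R]$, the difference $f_R-f$ tends to zero faster than any power of $1/R$. Multiplying by $R^{2\nu}$ and letting $R\to\infty$ proves the claim.

In general, apply this to $f(u)\psi(\eta u)$, where $\psi$ is the Fourier transform of a smooth even probability density supported in $[-1,1]$. Since $|\psi|\le1=\psi(0)$, we obtain the claim with $N+\eta$ in place of $N$. Let $\eta\downarrow0$. ∎

## 4. Proofs of the lower bounds

### Theorems 2(a) and 1(a)

Define the even function
$$\Phi(u)=\frac1{\cosh u}\,K\big(1+M^{-1}G_T\sinh^2u\big)^{-1}\xi .$$
Then $\|\Phi(0)\|_2^2=\chi$. Under the substitution $t=M/\sinh^2u$,
$$K(G_T+t)^{-1}\xi=\frac{\cosh u}{t}\,\Phi(u),\qquad \frac{|dt|}{M+t}=\frac{2\,du}{\sinh u\cosh u}.$$
By (4) and (6),
$$\Delta_\nu\ge\frac{2c_\nu}{M^\nu}\int_0^\infty\|\Phi(u)\|_2^2\,\sinh^{2\nu-1}u\,\cosh u\,du\ \ge\ \frac{2c_\nu}{M^\nu}\|\Phi\|_{(\nu)}^2. \tag{9}$$
The last step uses $\sinh u\ge u$ and $\coth u\ge1/u$.

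We now show that $\Phi$ is nearly band limited. Write an eigenvalue of $G_T$ as $M/\cosh^2a$ with $a\ge0$. The corresponding scalar function in $\Phi$ is
$$\frac{\cosh^2a}{\cosh u\,(\cosh^2a+\sinh^2u)}=\frac{\cosh a}{2\sinh^2a}\Big[\frac{2\cosh a}{\cosh u}-\frac1{\cosh(u+a)}-\frac1{\cosh(u-a)}\Big].$$
Since $1/\cosh u=\int_0^\infty\cos(qu)\,dq/\cosh(\pi q/2)$, this equals $\int_0^\infty m_a(q)\cos(qu)\,dq$, where
$$m_a(q)=\frac{\cosh a}{\cosh a+1}\Big(1+\frac{1-\cos qa}{\cosh a-1}\Big)\frac1{\cosh(\pi q/2)} .$$
The case $a=0$ is obtained by taking a limit. Since $1-\cos qa\le q^2(\cosh a-1)$, we have
$$0\le m_a(q)\le2(1+q^2)e^{-\pi q/2}\qquad\text{for all }a.$$
For $N\ge2$, the integral of this bound over $q\ge N-1$ is at most $10N^2e^{-\pi N/2}$.

Split $\Phi=\Phi_0+\Phi_1$ into the contributions of $q\le N-1$ and $q>N-1$. By (5),
$$\sup_u\|\Phi_1(u)\|_2\le\theta\sqrt\chi,\qquad \theta=10N^2e^{\ell-\pi N/2}.$$
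Lemma 5 applies to $j_\nu\Phi_0=j_\nu\Phi-j_\nu\Phi_1$. Using $|j_\nu|\le1$ and (8), we get
$$(1-\theta)\sqrt\chi\le\|\Phi_0(0)\|_2\le N^\nu\Omega_\nu^{-1/2}\|\Phi\|_{(\nu)}+N^\nu\theta\sqrt\chi .$$

Choose $N=2y/\pi$ with $y=L-1$. Then $20\le y\le20(1+\ell)$ and $e^{\ell-y}=e^{-20}(1+\ell)^{-6}$. As $\nu<3$,
$$(1+N^\nu)\theta\le20N^5e^{\ell-y}\le\frac{20\,(2/\pi)^5\,20^6e^{-20}}{y}\le\frac{0.3}{y}\le\frac1L .$$
Therefore $\|\Phi\|_{(\nu)}^2\ge\Omega_\nu N^{-2\nu}(1-1/L)^2\chi$. Together with (8), (9) and $\chi\ge\varepsilon^2$, this proves Theorem 2(a). Since $\beta_2=2$, the case $\nu=2$ gives Theorem 1(a). ∎

### Theorems 1(b) and 2(b)

Put $B=1-G_T/M$, so that $0\le B<1$, and let $F(s)=K(1-sB)^{-1}\xi$. With $s=M/(M+t)$ we have $K(G_T+t)^{-1}\xi=F(s)/(M+t)$. By (6), $\delta(t)\ge(M+t)^{-3}\|F(s)\|_2^2$. Hence
$$\Delta\ge M^{-2}\int_0^1s\,\|F(s)\|_2^2\,ds. \tag{10}$$
By Cramer's rule, $P(s)=\det(1-sB)F(s)$ is a polynomial of degree less than $d$. It satisfies $P(0)=K\xi$ and $\|P\|_2\le\|F\|_2$ on $[0,1]$. So (7) proves Theorem 1(b).

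Under the hypothesis of Theorem 2(b), the same substitution on $t\ge M$ gives
$$\Delta_g\ge\frac{c}{M^\nu}\int_0^{1/2}s^{\nu-1}(1-s)^{2-\nu}\|F\|_2^2\,ds\ge\frac c{4M^\nu}\int_0^{1/2}s^{\nu-1}\|F\|_2^2\,ds .$$
Let $P_n(s)=\sum_{j<n}s^jKB^j\xi$. By (5),
$$\|F(s)-P_n(s)\|_2\le2^{1-n}\min\{\sqrt{M},\,e^\ell\sqrt\chi\}\qquad(0\le s\le\tfrac12). \tag{11}$$
In $L^2([0,\frac12],s^{\nu-1}ds)$, the norm of $P_n$ is at least $2^{-\nu/2}\sqrt{\lambda_{n,\nu}\chi}$ by (7). Take $n=\lceil C_\nu(1+\ell)\rceil$ with $C_\nu$ large. Since $\lambda_{n,\nu}$ has order $n^{-2\nu}$, (11) makes the norm of $F-P_n$ at most half of this lower bound. Thus $\Delta_g\ge c\,2^{-\nu-4}M^{-\nu}\lambda_{n,\nu}\chi$, which proves Theorem 2(b). ∎

### Theorems 2(c) and 1(c)

We have
$$\|K(G_T+t)^{-1}\xi\|_2^2\ge\frac{\|K\|_2^2}{\|\sigma_T^{-1}\|_\infty(M+t)^2}\ge\frac{\chi}{\kappa(M+t)^2}.$$
Insert this in (6) and (4), and use $g''(M)=2c_0+2\int(M+t)^{-3}d\mu(t)$ and $\kappa\ge1$. This proves Theorem 2(c). The case $g=-\log$ is Theorem 1(c). ∎

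## 5. Optimality

### A family of examples

Let $T$ be the pinching onto the two blocks of $\mathbb C\oplus\mathbb C^n$. Choose a matrix $H=\operatorname{diag}(\gamma_1,\dots,\gamma_n)$ with $0<\gamma_j<M$, a matrix $\tau>0$ with $\operatorname{tr}\tau<1$, and a vector $w\in\mathbb R^n$. Define
$$x=\frac{1-\operatorname{tr}\tau H}{1-\operatorname{tr}\tau},\qquad S=\sqrt{1-\operatorname{tr}\tau}\oplus\tau^{1/2},\qquad v=(x-H)w,$$
$$\sigma=S\begin{pmatrix}1&w^*\\ w&I\end{pmatrix}S,\qquad \rho=S\begin{pmatrix}x&xw^*\\ xw&H\end{pmatrix}S .$$

**Lemma 6.** *Suppose that $0<x<M$ and*
$$\vartheta:=M\|w\|^2\max_j\max\{\gamma_j^{-1},(M-\gamma_j)^{-1}\}<1 .$$
*Then $\sigma,\rho$ are faithful states, $\rho\le M\sigma$, and $E$ has rank at most one. Moreover,*
$$\varepsilon^2=(1-\operatorname{tr}\tau)\,v^*\tau v,\qquad \delta(t)\le\frac{\|\tau^{1/2}(H+t)^{-1}v\|^2}{(1-\vartheta)(x+t)}. \tag{12}$$

*Proof.* Both traces equal one, and $\sigma>0$ because $\|w\|<1$. For $t\ge0$ let $Z=\rho+t\sigma$. The Schur complement of the lower block of $S^{-1}ZS^{-1}$ is
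$$(x+t)\big(1-(x+t)\,w^*(H+t)^{-1}w\big)\ge(1-\vartheta)(x+t). \tag{13}$$
Taking $t=0$ gives $\rho>0$. The corresponding complement for $M\sigma-\rho$ is $(M-x)(1-(M-x)w^*(M-H)^{-1}w)>0$, so $\rho\le M\sigma$.

We have $\sigma_T=S^2$ and $G_T=x\oplus H$. Put $Z_T=T(Z)$ and $Q=ZZ_T^{-1}\sigma_T-\sigma$. Direct multiplication gives
$$E=S\begin{pmatrix}0&v^*\\0&0\end{pmatrix}S,\qquad Q=S\begin{pmatrix}0&v^*(H+t)^{-1}\\0&0\end{pmatrix}S .$$
The first formula gives the rank and the norm of $E$. Since $Z_T^{-1}\sigma_T$ is block diagonal, expanding the square gives
$$\operatorname{tr}Q^*Z^{-1}Q=\operatorname{tr}\sigma Z^{-1}\sigma-\operatorname{tr}\sigma_TZ_T^{-1}\sigma_T=\delta(t).$$
The upper left entry of $SZ^{-1}S$ is the reciprocal of the complement in (13). This proves (12). ∎

### Proof of Theorem 3(a)

Fix $b\in(1,M)$ and let $k$ be large. Constants in this proof depend only on $M,b,\nu$. We realize the extremal function of Lemma 5, up to small errors, within the family above.

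**Step 1: a Stieltjes transform.** Define
$$U(t)=t^{-2}j_\nu(ku)\,e^{-u^2},\qquad t=b/\sinh^2u,\qquad|\operatorname{Im}u|<\pi/2 .$$
The function $\sinh$ maps this strip conformally onto $\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge1\}$, and $j_\nu(ku)e^{-u^2}$ is even. Hence $U$ is well defined and analytic on $\mathbb C\setminus[-b,0]$. It is real for $t>0$, and its expansion at infinity begins with $t^{-2}$. Also,
$$|U|\le C\exp\big(\pi k/2-(\operatorname{Re}u)^2/2\big).$$

The point $t=-\gamma$ of the cut corresponds to $u=\pm y+i\pi/2$ with $\cosh^2y=b/\gamma$, so $y\ge\frac12\log(b/\gamma)$. Since $U$ is bounded, we may collapse the contour in Cauchy's formula onto the cut. This gives a real density $z$ with
$$U(t)=\int_0^b\frac{z(\gamma)}{\gamma+t}\,d\gamma,\qquad |z(\gamma)|\le C\exp\Big(\frac{\pi k}2-\frac18\log^2\frac b\gamma\Big). \tag{14}$$
In particular $\int|z|\le W:=C'e^{\pi k/2}$. The expansion at infinity gives $\int z=0$. Hence, for every $x$,
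$$\int_0^b\frac{x-\gamma}{\gamma+t}\,z(\gamma)\,d\gamma=(x+t)U(t).$$

**Step 2: discretization.** Put $a=\exp(-k^{2/3})$ and $m=\lceil3kb/a\rceil$. By (14),
$$\int_0^a|z(\gamma)|\,\frac{d\gamma}\gamma=O(e^{-k}).$$
Apply Carathéodory's theorem to the positive and negative parts of $z$ on $[a,b]$. We obtain $n\le2m+2$ points $\gamma_j\in[a,b]$ and real weights $z_j$ with $\sum|z_j|\le W$, having the same moments of orders $0,\dots,m$ as $z\,1_{[a,b]}\,d\gamma$.

For $\gamma\in[a,b]$ and $t\ge0$,
$$\Big|\frac1{\gamma+t}-\sum_{i<m}\frac{(b-\gamma)^i}{(b+t)^{i+1}}\Big|\le\frac{(1-a/b)^m}{\gamma+t}\le\frac{e^{-3k}}{a(1+t)} .$$
Since $We^{-3k}/a=O(e^{-k})$, we conclude that
$$Y(t):=\sum_jz_j\frac{x-\gamma_j}{\gamma_j+t}=(x+t)U(t)+\frac{O(e^{-k})}{1+t}, \tag{15}$$
uniformly for $t>0$ and $x\in[0,M]$. Multiplying by $t$ and letting $t\to\infty$ gives $\sum_jz_j(x-\gamma_j)=1+O(e^{-k})$.

**Step 3: the states.** For $0<\eta\le a$, take
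$$\zeta_j=\sqrt{a|z_j|/W},\qquad w_j=\eta\operatorname{sgn}(z_j)\sqrt{|z_j|/W},\qquad \tau=\zeta\zeta^*+a^4W^{-2}I .$$
As $k\to\infty$ we have $\operatorname{tr}\tau\to0$, $x\to1$ and $\vartheta=O(a)$. So Lemma 6 applies for large $k$, and $\|\sigma_T^{-1}\|_\infty\le W^2/a^4$.

Put $\varepsilon_0=\eta\sqrt a/W$. Then $\zeta_jw_j=\varepsilon_0z_j$ and $\|v\|\le M\eta$. It follows that
$$\varepsilon=(1+o(1))\,\varepsilon_0,\qquad \|\tau^{1/2}(H+t)^{-1}v\|^2\le\varepsilon_0^2\Big(Y(t)^2+\frac{aM^2}{(1+t)^2}\Big).$$
Here $\varepsilon$ is exactly proportional to $\eta$. Because $0<\nu<3$, the integral $\int_0^\infty t^{2-\nu}(1+t)^{-3}dt$ is finite. Thus (4), (12), (15) and the triangle inequality in $L^2$ give
$$\frac{\Delta_\nu}{\varepsilon^2}\le(1+o(1))\big(\sqrt{\mathcal J}+O(e^{-k})\big)^2+O(a),\qquad \mathcal J=c_\nu\int_0^\infty t^{2-\nu}(x+t)U(t)^2dt .$$
In the variable $u$,
$$\mathcal J=\frac{2c_\nu}{b^\nu}\int_0^\infty j_\nu(ku)^2\,\sinh^{2\nu-1}u\,\cosh u\,\Big(1+\frac xb\sinh^2u\Big)e^{-2u^2}du .$$
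The integrand is $j_\nu(ku)^2u^{2\nu-1}$ times a function that is bounded and tends to $1$ at $u=0$, uniformly in $x\in[0,M]$. Rescaling, dominated convergence and (8) give
$$\mathcal J\sim2c_\nu\Omega_\nu b^{-\nu}k^{-2\nu}=\beta_\nu\,b^{-\nu}(2/k)^{2\nu}.$$
The errors $O(e^{-k})$ and $O(a)$ are smaller than every power of $1/k$, so $\Delta_\nu/\varepsilon^2\le(1+o(1))\mathcal J$.

Finally, take $k=\frac2\pi(\Lambda-3\Lambda^{2/3})$. For large $\Lambda$ we have $W^2/a^4\le e^{2\Lambda}$ and $a^{3/2}/W\ge2e^{-\Lambda}$. Hence every $\varepsilon\in(0,e^{-\Lambda}]$ is attained by some $\eta\le a$. This proves the claim with $b$ in place of $M$ in the upper bound. Since $b<M$ was arbitrary, Theorem 3(a) follows. ∎

### Proof of Theorem 3(b)

Let $n=d-1$ and $b\in(1,M)$. Let $P$ be the real extremal polynomial in (7) for $\nu=2$, of degree less than $n-1$, with $P(0)=1$. With $s=b/(b+t)$, put
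$$Y_0(t)=\frac{(1-s)P(s)}{b+t}=\frac{q(t)}{(b+t)^n},$$
where $q$ is monic of degree $n-1$. For distinct $\gamma_j\in(1,M)$, partial fractions give
$$Y(t):=\frac{q(t)}{\prod_j(\gamma_j+t)}=\sum_j\frac{z_j}{\gamma_j+t},\qquad\sum_jz_j=1.$$

Let $\mathbf 1$ be the all-ones vector. In Lemma 6 take $\tau=\eta\mathbf 1\mathbf 1^*+\eta^2I$ and $w=\eta(x-H)^{-1}z$. As $\eta\downarrow0$, we have $x\to1$ and $\vartheta\to0$, so (12) gives
$$\limsup_{\eta\downarrow0}\frac{\Delta}{\varepsilon^2}\le\int_0^\infty\frac{Y(t)^2}{1+t}\,dt.$$
Now let all $\gamma_j\to b$. Since $(1-s)^2/(1+t)\le1/(b+t)$, the limiting integral satisfies
$$\int_0^\infty\frac{Y_0(t)^2}{1+t}\,dt\le\frac1{b^2}\int_0^1sP(s)^2ds=\frac2{b^2(d-2)^2(d-1)^2}.$$
Let $b\uparrow M$. ∎

## 6. Other recovery errors

Bluhm and Capel derive (1) from the bound $\Delta\ge(\pi/4)^4\|G\|_\infty^{-2}r^4$ [1, Theorem 7.1]. Expanding the Hilbert–Schmidt norm that defines their residual $r$ gives
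$$r^2=2-2\operatorname{Re}\operatorname{tr}\big[\sigma_T\Psi(G^{1/2})G_T^{1/2}\big]=\|(A^{1/2}V-VG_T^{1/2})\xi\|_2^2 .$$

For faithful $\sigma,\rho$, put $X=\rho_T^{-1}\sigma_T$, and let $d\varpi(s)=\pi\,ds/(1+\cosh2\pi s)$, a probability measure on $\mathbb R$. Yang's reconstruction in (2) is
$$\bar\omega=\int\omega_s\,d\varpi(s),\qquad \omega_s=T^*(X^{1/2+is})^*\,\rho\,T^*(X^{1/2+is}).$$
Write $D$ for the Umegaki relative entropy. The measured relative entropy satisfies [10]
$$D_{\rm meas}(\sigma\|\omega)=\sup_{Y>0}\big(\operatorname{tr}\sigma\log Y-\log\operatorname{tr}\omega Y\big)\ge-\log\|\sigma^{1/2}\omega^{1/2}\|_1^2.$$

**Theorem 7.**

*(a) If $r>0$, then $\Delta\ge c\,r^2/(M\log^2(4/r))$, where $c>0$ is an absolute constant.*

*(b) For faithful $\sigma,\rho$, we have $\Delta\ge D_{\rm meas}(\sigma\|\bar\omega)$.*

*(c) For faithful $\sigma,\rho$, let $\hat\sigma$ minimize $\widehat D(\omega\|\rho)$ over the states $\omega$ with $T(\omega)=\sigma_T$. Then $\Delta\ge D(\sigma\|\hat\sigma)$.*

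Part (b) strengthens (2) for the same reconstruction. Part (c) reaches the full relative entropy with another nonlinear reconstruction, which also depends only on $\rho$, $T$ and $\sigma_T$. We do not claim that the logarithm in (a) is optimal.

*Proof of (a).* The integral representation of the square root gives
$$A^{1/2}V-VG_T^{1/2}=\frac1\pi\int_0^\infty\sqrt t\,(A+t)^{-1}K(G_T+t)^{-1}dt.$$
By (6), $\pi r\le\int_0^\infty\sqrt{\delta(t)}\,dt$, and $\delta(t)\le t^{-3}\|F(s)\|_2^2$ with $s=M/(M+t)$.

For $s_0\in[0,\frac14]$, apply (7) to $P_n$ on $[s_0,s_0+\frac14]$ with the weight $s-s_0\le s$. With (10) and (11), this gives
$$\|F(s_0)\|_2\le Cn^2\big(M\sqrt\Delta+2^{-n}\sqrt M\big).$$
Use this bound for $t\ge3Mn^2$, and the Cauchy–Schwarz inequality for $t\le3Mn^2$. We obtain $r\le C'n(\sqrt{M\Delta}+2^{-n})$. Since $r\le2$, we can choose $n=O(\log(4/r))$ with $C'n2^{-n}\le r/2$. ∎

*Proof of (b).* We use the interpolation method of [11, 12, 6]. For $Y>0$, put
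$$\psi(z)=\operatorname{tr}\big[\sigma^{1/2}G^z\sigma^{1/2}T^*(X^z)Y^z\big],\qquad X^z=\sigma_T^{-1/2}G_T^{-z}\sigma_T^{1/2}.$$
This function is entire and bounded on $0\le\operatorname{Re}z\le\frac12$. It satisfies $\psi(0)=1$ and $\psi'(0)=\operatorname{tr}\sigma\log Y-\Delta$. The Cauchy–Schwarz inequality and the Schwarz inequality for $T^*$ give
$$|\psi(is)|^2\le\operatorname{tr}\sigma_TX^{is}(X^{is})^*=1,\qquad|\psi(\tfrac12+is)|^2\le\operatorname{tr}\omega_sY.$$
Hirschman's inequality for the strip therefore gives, for $0<x<\frac12$,
$$\log|\psi(x)|\le\int_{\mathbb R}\frac{\sin2\pi x}{\cosh2\pi s+\cos2\pi x}\,\tfrac12\log\operatorname{tr}(\omega_sY)\,ds .$$
Divide by $x$, let $x\downarrow0$, and apply Jensen's inequality. This yields $\operatorname{tr}\sigma\log Y-\Delta\le\log\operatorname{tr}\bar\omega Y$. ∎

*Proof of (c).* Extend $\widehat D(\cdot\|\rho)$ continuously to positive semidefinite matrices. We claim that
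$$h(\omega):=\operatorname{tr}\omega\log\omega-\widehat D(\omega\|\rho)=D(\omega\,\|\,\omega^{1/2}\rho^{-1}\omega^{1/2})$$
is concave.

Let $\omega=\omega_1+\omega_2$ with $\omega_i>0$, and let $C$ be the block row $(\omega_1^{1/2}\ \ \omega_2^{1/2})$. The map $C^*\omega^{-1/2}$ is an isometry, so $h(\omega)=D(C^*C\|C^*\rho^{-1}C)$. Pinching onto the diagonal blocks and data processing for $D$ give $h(\omega)\ge h(\omega_1)+h(\omega_2)$. Since $h$ is continuous and homogeneous of degree one, it is concave.

For $0<\lambda<1$, let $\sigma_\lambda=\lambda\sigma+(1-\lambda)\hat\sigma$. Minimality of $\hat\sigma$ and concavity of $h$ give
$$\widehat D(\hat\sigma\|\rho)\le\widehat D(\sigma_\lambda\|\rho)\le\lambda\widehat D(\sigma\|\rho)+(1-\lambda)\widehat D(\hat\sigma\|\rho)-\lambda D(\sigma\|\sigma_\lambda)-(1-\lambda)D(\hat\sigma\|\sigma_\lambda).$$
Drop the last term, divide by $\lambda$, and let $\lambda\downarrow0$. Lower semicontinuity of $D$ gives an analogue of Csiszár's Pythagorean inequality [13]:
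$$D(\sigma\|\hat\sigma)\le\widehat D(\sigma\|\rho)-\widehat D(\hat\sigma\|\rho).$$
Finally, $\widehat D(\hat\sigma\|\rho)\ge\widehat D(\sigma_T\|\rho_T)$ by data processing. ∎
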